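\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\zz}{\mathsf z}
\newcommand{\mm}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title{Composites of several fermions:\\ bosonic criterion, optimal range, and Yang's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

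\begin{abstract}
We determine when a composite of an even number $p$ of fermions behaves
as a boson. For $p=2$, Law and Chudzicki, Oke and Wootters showed that
this is governed by the purity of the reduced state. For every even $p$
we prove that the bosonic ladder relations hold approximately if and
only if the total purity $\cP$ of the proper reduced states is small.
It suffices to test the relations on at most $p$ composites. Their
defect and $\cP$ bound each other polynomially, uniformly in the number
of orbitals. For $p\ge4$, bosonic behaviour persists for $N$ composites
when $N^{p-2}\cP$ is small, and the exponent $p-2$ is optimal. The
normalization factors, which decide the question for pairs, do not
decide it for larger composites. We also represent limits of fermionic
states in a Fock space of ideal composites. This yields the
dimension-free eigenvalue bound conjectured by Yang, with its exact
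constant and for every order and particle number, for states whose
occupation numbers are sufficiently close to zero or one. Yang's
conjecture for arbitrary states is not proved here.
\end{abstract}

\section{Introduction}

Let $\psi\in\Lambda^pH$ be a unit vector describing an even number $p$
of fermions, and let $B^*$ be exterior multiplication by $\psi$.
Ehrenfest and Oppenheimer~\cite{EO} explained why such composites should
obey Bose statistics. The commutator $[B,B^*]$ is never exactly the
identity, however. We ask which property of $\psi$ makes the composite
an approximate boson, and for how many composites the approximation
lasts. Both questions have been answered for $p=2$~\cite{Law,COW}. We
answer them for every even $p$.

Powers are exterior powers. Following Law~\cite{Law}, put
\begin{equation}
 \chi_N=\frac{\|\psi^N\|^2}{N!},\qquad
 |N\rangle=\frac{\psi^N}{\|\psi^N\|},\qquad
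 B|N\rangle=\sqrt{\frac{N\chi_N}{\chi_{N-1}}}\,|N-1\rangle+r_N,
 \label{eq:law}
\end{equation}
whenever $\psi^N\ne0$. The vector $r_N$ is orthogonal to $|N-1\rangle$.
Law's conditions for bosonic behaviour are $\chi_N/\chi_{N-1}\to1$ and
$r_N\to0$. Since
\[
 \|B\psi^N-N\psi^{N-1}\|^2
 =N^2\Bigl(\frac{\chi_N}{\chi_{N-1}}-1\Bigr)^2\|\psi^{N-1}\|^2
  +\|\psi^N\|^2\|r_N\|^2,
\]
they hold up to a given level exactly when the \emph{ladder relations}
$B\psi^N=N\psi^{N-1}$ hold asymptotically up to that level.

\subsection{Main results}

Let $\gamma_s(\psi)$ be the $s$-particle density matrix, with trace
$\binom ps$. Define the total purity and the ladder defect by
\begin{equation}
 \cP=\sum_{s=1}^{p-1}\Tr\gamma_s(\psi)^2,\qquad
 \delta=\max_{2\le N\le p}\|B\psi^N-N\psi^{N-1}\|.
 \label{eq:defects}
\end{equation}
If the constituents belong to $p$ different species, $\cP$ is the sum of
the purities of the reduced states of all nonempty proper subsets of the
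constituents. Theorem~\ref{thm:criterion} gives
\begin{equation}
 C_p^{-1}\delta^2\le\cP\le C_p\,\delta^{\kappa_p},
 \label{eq:two-sided}
\end{equation}
with positive constants depending only on $p$. Consequently a sequence
of composites satisfies Law's conditions at every level if and only if
all its proper reduced states have vanishing purity. The defect $\delta$
is determined by vacuum expectations of words in $B,B^*$ of length at
most $2p+2$. Convergence of these finitely many moments to those of a
boson therefore implies convergence of all moments.

For pairs of fermions of two species, with one-particle purity
$P=\cP/2$, the inequalities of~\cite{COW} read
\begin{equation}
 1-NP\le\chi_{N+1}/\chi_N\le1-P.
 \label{eq:cow}
\end{equation}
The range $N\cP\ll1$ is specific to pairs. For even $p\ge4$,
Theorem~\ref{thm:range} gives
\begin{equation}
 \bigl\|([B,B^*]-1)|_{\Lambda^mH}\bigr\|_{\op}
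 \le C_p\,m^{p/2-1}\sqrt{\cP}.
 \label{eq:range}
\end{equation}
Thus $N$ composites behave as bosons when $N^{p-2}\cP\ll1$.
Example~\ref{ex:sharp} shows that the exponent cannot be lowered.

Two other features of pairs disappear when $p\ge4$. A state that
factorizes between two groups of constituents can satisfy the ladder
relation for two composites exactly (Example~\ref{ex:two}). Such a state
can also have the same factors $\chi_N$, for all $N$, as a composite of
arbitrarily small purity (Example~\ref{ex:bessel}). Law's second
condition, $r_N\to0$, therefore cannot be omitted.

\subsection{Application}

Yang~\cite{Yang63} conjectured that pairing states maximize the largest
eigenvalue of the $K$-particle density matrix of $N$ fermions; see
also~\cite{CLR,Reuvers18}. With no restriction on the number of orbitals,
and allowing filled orbitals in the odd cases, the value of these states
leads to the bound
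\begin{equation}
 \|\gamma_K(\Psi)\|_{\op}\le\binom{a+b}{a},\qquad
 a=\Bigl\lfloor\frac K2\Bigr\rfloor,\quad
 b=\Bigl\lfloor\frac{N-K}2\Bigr\rfloor.
 \label{eq:yang}
\end{equation}
Theorem~\ref{thm:yang} proves \eqref{eq:yang} for all $K$ and $N$ under
the hypothesis
$\|\gamma_1(\Psi)-\gamma_1(\Psi)^2\|_{\op}\le\eps_N$, where $\eps_N>0$
does not depend on the number of orbitals. Pairing states on many
orbitals satisfy this hypothesis, so the constant remains optimal. This
is a partial result on the conjecture. It does not cover general
occupation numbers, and $\eps_N$ is obtained by compactness.

\subsection{Related work}

Tichy, Bouvrie and M\o lmer~\cite{TBM} sharpened \eqref{eq:cow}. For more
than two constituents, Lasmar, Bouvrie, Sajna, Tichy and
Kurzy\'nski~\cite{Lasmar} argue that the ladder structure requires
genuine multipartite entanglement, and they verify bosonic behaviour for
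an explicit family of lattice states. Genuine entanglement only excludes
factorization. We know of no earlier necessary and sufficient condition,
or optimal range, for general $\psi$ with $p\ge4$.

For symmetric tensors, the fourth moment theorem of Nualart and
Peccati~\cite{NP} identifies vanishing contractions through a single
moment. Its direct analogue for Clifford chaos fails~\cite{Watanabe}. In
our setting the obstruction is the alternating sign in
\eqref{eq:normal}, and Theorem~\ref{thm:criterion} provides a substitute.

Our representation theorem is the antisymmetric counterpart of a theorem
of Assaad~\cite{Assaad} on Wiener kernels. From that paper we take the
splitting of a sequence space into decomposable and primitive parts, and
the description of primitive elements by vanishing contractions. An
algebraic result of the same kind is due to Erman, Sam and
Snowden~\cite{ESS}. The removal of products in
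Section~\ref{sec:ladder} follows De and Servedio~\cite{DS}. Bounding an
odd operator by its anticommutator goes back to Bell~\cite{Bell}.
Christiansen~\cite{Christiansen} used this device for two-body operators,
and we apply it as he does, together with a Hilbert--Schmidt estimate of
Visconti~\cite{Visconti}.

Yang proved his bound for $K=2$~\cite{Yang62}, and the order
$N^{\lfloor K/2\rfloor}$ was established in~\cite{Bell,Yang63}.
Luo~\cite{Luo} treats cases in which one factor is assumed to be paired.
Reuvers~\cite{Reuvers26} proves the conjecture to leading order as
$N\to\infty$ with $K$ fixed. Theorem~\ref{thm:yang} is exact and allows
every $K$, but it restricts the occupation numbers. Its proof uses an
expansion about a nearest candidate extremizer, in the manner of Bianchi
and Egnell~\cite{BE}.

The notation and the main theorems are in Section~\ref{sec:prelim}.
Sections~\ref{sec:structure}, \ref{sec:ladder} and~\ref{sec:range} prove
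the representation, the criterion and the optimal range.
Section~\ref{sec:yang} treats Yang's bound, and
Section~\ref{sec:questions} lists what remains open.

\section{Preliminaries and main theorems}
\label{sec:prelim}

Hilbert spaces are complex, and inner products are antilinear in the
first variable. In the proofs $H$ is finite-dimensional. No constant
depends on its dimension, so the estimates pass to separable spaces by
approximation. The letter $C$ denotes a constant depending only on the
fixed degrees involved.

For an orthonormal basis $(e_i)$ of $H$, the increasing products $e_I$
form an orthonormal basis of $\Lambda H$. The wedge product
$\Lambda^kH\otimes\Lambda^lH\to\Lambda^{k+l}H$ has norm at most
$\binom{k+l}k^{1/2}$. Write $c^*(x)y=x\wedge y$, let $c(x)$ be the adjoint
of $c^*(x)$, and put $a_i=c(e_i)$ and $x_J=c(e_J)x$. For $x\in\Lambda^qH$
define
\[
 \gamma_s(x)=\sum_{|J|=q-s}|x_J\rangle\langle x_J|,\qquad
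 \widehat\gamma_s(x)=\sum_{|J|=q-s}c^*(x_J)c(x_J).
\]
Then $\Tr\gamma_s(x)=\binom qs\|x\|^2$ and
\begin{equation}
 \langle u,\gamma_s(x)u\rangle=\|c(u)x\|^2,\qquad
 \langle y,\widehat\gamma_s(x)y\rangle=\Tr\gamma_s(x)\gamma_s(y).
 \label{eq:rdm}
\end{equation}
The operators $\gamma_s(x)$ and $\gamma_{q-s}(x)$ have the same nonzero
eigenvalues. Set
\begin{equation}
 \eta_s(x)=\|\gamma_s(x)\|_{\op}^{1/2}
 =\max_{u,v}|\langle u\wedge v,x\rangle|,\qquad
 \eta(x)=\max_{0<s<q}\eta_s(x),
 \label{eq:eta}
\end{equation}
where $u,v$ are unit vectors of degrees $s,q-s$, and $\eta(x)=0$ if
$q=1$.

\begin{lemma}[Approximate Leibniz rule and normal ordering]
\label{lem:leibniz}
Let $x,y,z$ have degrees $q\ge1$, $k$ and $l$. Then
\begin{equation}
 \bigl\|c(x)(y\wedge z)-c(x)y\wedge z-(-1)^{qk}y\wedge c(x)z\bigr\|
 \le C\eta(x)\|y\|\|z\|,
 \label{eq:leibniz}
\end{equation}
and
\begin{equation}
 c(x)c^*(x)-(-1)^qc^*(x)c(x)
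 =\|x\|^2+\sum_{s=1}^{q-1}(-1)^s\widehat\gamma_s(x).
 \label{eq:normal}
\end{equation}
\end{lemma}

\begin{proof}
Each $a_i$ is a graded derivation. Applying $q$ of them to a product
gives
\[
 c(x)(y\wedge z)=\sum_{r=0}^q(-1)^{(q-r)(k-r)}
 \sum_{|J|=r,\ |L|=q-r}\langle x,e_J\wedge e_L\rangle\,y_J\wedge z_L.
\]
The terms $r=q$ and $r=0$ are those displayed in \eqref{eq:leibniz}. For
any other $r$, the matrix $M_{JL}=\langle x,e_J\wedge e_L\rangle$ has
operator norm $\eta_r(x)$, and
\[
 \Bigl\|\sum M_{JL}\,y_J\otimes z_L\Bigr\|^2
 \le\|M\|_{\op}^2\sum_J\|y_J\|^2\sum_L\|z_L\|^2.
\]
This proves \eqref{eq:leibniz}. When $y=x$, the term of index $r$ equals
$(-1)^{q-r}\widehat\gamma_{q-r}(x)z$, which proves \eqref{eq:normal}.
\end{proof}

By \eqref{eq:rdm}, the sum in \eqref{eq:normal} satisfies
\begin{equation}
 \sum_{s=1}^{q-1}\bigl\|\widehat\gamma_s(x)|_{\Lambda^mH}\bigr\|_{\op}
 \le\eta(x)^2\sum_{s=1}^{q-1}\binom ms.
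 \label{eq:crude}
\end{equation}
We shall also use Visconti's estimate~\cite[Theorem~1]{Visconti}: for
every $d$ there is $C_d$ such that every unit vector $\Psi\in\Lambda^mH$
satisfies
\begin{equation}
 \|\gamma_d(\Psi)\|_{\HS}\le C_d\,m^{d/2}.
 \label{eq:visconti}
\end{equation}

\subsection{Bosonic behaviour}

\begin{theorem}[Criterion for bosonic behaviour]
\label{thm:criterion}
Let $p\ge2$ be even. There are $C_p,\kappa_p>0$ such that
\eqref{eq:two-sided} holds for every $H$ and every unit
$\psi\in\Lambda^pH$. For unit vectors $\psi_n\in\Lambda^pH_n$ and
$B_n=c(\psi_n)$, the following are equivalent:
\begin{enumerate}
\item $\|B_n\psi_n^N-N\psi_n^{N-1}\|\to0$ for $2\le N\le p$;
\item $\|B_n\psi_n^N-N\psi_n^{N-1}\|\to0$ for every $N\ge2$;
\item $[B_n,B_n^*]\to1$ in operator norm on $\Lambda^mH_n$, for every $m$;
\item $\Tr\gamma_s(\psi_n)^2\to0$ for $0<s<p$.
\end{enumerate}
\end{theorem}

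\begin{theorem}[Optimal commutator estimate]
\label{thm:range}
Let $p\ge4$ be even. Then \eqref{eq:range} holds for every unit
$\psi\in\Lambda^pH$ and every $m\ge1$. The exponent $p/2-1$ cannot be
replaced by a smaller one.
\end{theorem}

\subsection{Sequence spaces and ideal composites}

Fix spaces $H_n$ and a free ultrafilter on $\mathbb N$. In this
subsection, and in Sections~\ref{sec:structure} and~\ref{sec:yang},
limits in $n$ are taken along the ultrafilter. Let $\cH_q$ be the Hilbert
ultraproduct of the spaces $\Lambda^qH_n$. Its elements are classes
$[x_n]$ of bounded sequences, with
$\langle[x_n],[y_n]\rangle=\lim\langle x_n,y_n\rangle$. Products and the
operators $c,c^*$ are defined termwise and are bounded in each degree. We
omit the wedge sign in these spaces.

For $q\ge1$, let $\cD_q\subset\cH_q$ be the closed span of the products of
two elements of positive degree, and put $\cG_q=\cD_q^\perp$. An element
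of $\cG_q$ is called \emph{primitive of weight $q$}. Choose an orthonormal
basis of each $\cG_q$ and order their union. Its members are the
\emph{generators}. A \emph{monomial} is a finite ordered product
\[
 \mm_\nu=\prod_g\frac{g^{\nu_g}}{\sqrt{\nu_g!}},\qquad
 \nu_g\le1\ \text{ if $g$ has odd weight}.
\]

\begin{theorem}[Fock representation]
\label{thm:fock}
A class $[x_n]$ is primitive if and only if $\eta(x_n)\to0$. For
$g\in\cG_q$ and $h\in\cG_r$,
\begin{equation}
 c(g)c^*(h)-(-1)^{qr}c^*(h)c(g)=\mathbf 1_{\{q=r\}}\langle g,h\rangle.
 \label{eq:ccr}
\end{equation}
The monomials of total weight $q$ form an orthonormal basis of $\cH_q$.
\end{theorem}

Thus generators of even weight are ideal bosons and generators of odd
weight are ideal fermions. Let $\cF_q\subset\cH_q$ be the closed span of
the monomials containing no generator of weight one.

\begin{lemma}[Products without generators of weight one]
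\label{lem:product}
Let $a,b\ge1$, $k\le2a+1$ and $l\le2b+1$. For $\xi\in\cF_k$ and
$\zeta\in\cF_l$,
\[
 \|\xi\zeta\|^2\le\binom{a+b}a\|\xi\|^2\|\zeta\|^2.
\]
If equality holds and $\xi,\zeta\ne0$, then $\xi$ and $\zeta$ are
multiples of $z^a$ and $z^b$ for one unit vector $z\in\cG_2$.
\end{lemma}

\begin{table}[ht]
\centering\small
\caption{Recurring symbols.}
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Description\\
\midrule
$c^*(x),\ c(x),\ B$ & Multiplication by $x$, its adjoint, and $c(\psi)$.\\
$\gamma_s,\ \widehat\gamma_s$ & Reduced density matrix and its $s$-body operator.\\
$\eta_s,\ \eta$ & Largest overlaps with a product, see \eqref{eq:eta}.\\
$\cP,\ \delta$ & Total purity and ladder defect, see \eqref{eq:defects}.\\
$\chi_N,\ r_N$ & Normalization factor and remainder, see \eqref{eq:law}.\\
$\cH_q,\ \cG_q,\ \cF_q$ & Limit space, its primitive part, and its part without weight one.\\
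\bottomrule
\end{tabular}
\end{table}

\section{Proofs of the representation results}
\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:fock}]
If $\eta(x_n)\to0$, then $[x_n]$ is orthogonal to all products of elements
of positive degree, by \eqref{eq:eta}. For the converse, test $[x_n]$
against the classes of maximizers in \eqref{eq:eta}.

For primitive $g$, the error in \eqref{eq:leibniz} vanishes in the limit.
Hence
\[
 c(g)(h\zeta)=(c(g)h)\zeta+(-1)^{qr}h\,c(g)\zeta.
\]
The element $c(g)h$ is $\langle g,h\rangle$ when $q=r$. It is zero when
$q>r$ by degree, and when $q<r$ because $h$ is primitive. This is
\eqref{eq:ccr}.

These relations and $c(g)1=0$ make the monomials orthonormal. Suppose
that they span a dense subspace in every degree below $q$. A product of
monomials is a multiple of a monomial, and multiplication is continuous.
The closed span of the monomials of weight $q$ therefore contains $\cD_q$.
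It contains $\cG_q$ by definition, so it is $\cH_q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Put $Y=\binom{a+b}a$, and let $\mu:\cF_k\otimes\cF_l\to\cF_{k+l}$ be
multiplication. The product $\mm_\nu\mm_{\nu'}$ is zero if an odd
generator is repeated. Otherwise it equals
\[
 \pm\prod_g\binom{\nu_g+\nu'_g}{\nu_g}^{1/2}\mm_{\nu+\nu'}.
\]
It follows that $\mu\mu^*$ is diagonal on monomials. If a monomial has $d$
factors, counted with multiplicity, of weights $w_1,\dots,w_d\ge2$, its
eigenvalue is the size of
\[
 \mathcal A=\Bigl\{S\subset\{1,\dots,d\}:\ \sum_{i\in S}w_i=k\Bigr\}.
\]
This family is an antichain. Its members satisfy $|S|\le a$ and
$d-|S|\le b$, so $\binom d{|S|}\le Y$. The LYM inequality~\cite{Lubell},
$\sum_{S\in\mathcal A}\binom d{|S|}^{-1}\le1$, gives $|\mathcal A|\le Y$.
Thus $\|\mu\|^2\le Y$.

Since $a,b\ge1$, the equality $|\mathcal A|=Y$ forces $d=a+b$, and every
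$a$-element set must belong to $\mathcal A$. All the weights are then equal
to some $w$, with $k=aw$ and $l=bw$. Either $w=2$, or $w=3$ and $a=b=1$.
In the second case $\xi,\zeta\in\cG_3$, and \eqref{eq:ccr} gives
$\|\xi\zeta\|\le\|\xi\|\|\zeta\|$, whereas $Y=2$.

Equality for unit vectors $\xi,\zeta$ therefore places $\xi\zeta$ in the
symmetric power of $\cG_2$ of order $a+b$. It also gives
$\xi\otimes\zeta=Y^{-1}\mu^*(\xi\zeta)$, so $\xi\otimes\zeta$ is a fully
symmetric tensor over $\cG_2$. Let $\rho,\rho'$ be the reduced states of
one slot of $\xi$ and one slot of $\zeta$. The expectation of the exchange
of these slots is $\Tr\rho\rho'$, and it equals one. Hence $\rho$ and
$\rho'$ are the projection onto the same vector $z$. By symmetry, every
slot is in the state $z$.
\end{proof}

\section{Extraction and the ladder criterion}
\label{sec:ladder}

Fix an even $p$ and a unit $\psi\in\Lambda^pH$, and put
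$\phi_k=\psi^k/\sqrt{k!}$. The proof has three steps. The first $p$ ladder
relations imply the later ones. The ladder relations make the occupation
of any nearly primitive odd cluster grow linearly with the number of
composites, so the Pauli principle forces that occupation to be small.
Once the odd density matrices are small, the remaining terms of
\eqref{eq:normal} all have the same sign.

The letter $D$ denotes an exponent depending only on $p$, which may
increase from line to line. For $N\ge2$, a factor $N^D$ absorbs all
constants.

\begin{lemma}[Propagation of the Leibniz relation]
\label{lem:propagation}
Let $x\in\Lambda^sH$ with $1\le s\le p$. Suppose that
\[
 \|c(x)\psi^k-k\psi^{k-1}\wedge c(x)\psi\|\le\sigma\qquad(2\le k\le p).
\]
Then, for $N\ge2$ and $1\le k\le N$,
\begin{equation}
 \|c(x)\phi_k-\sqrt k\,\phi_{k-1}\wedge c(x)\psi\|
 \le N^D\sigma\max_{i<k}\|\phi_i\|.
 \label{eq:propagation}
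\end{equation}
\end{lemma}

\begin{proof}
Let $\partial X=[X,B^*]$. The operator $\partial a_i=c^*(a_i\psi)$ commutes
with $B^*$, so $\partial^2a_i=0$. Since $\partial$ is a derivation and
$c(x)$ is a sum of products of $s$ operators $a_i$, we get
$\partial^{s+1}c(x)=0$. Put $\Theta_j=(\partial^jc(x))1$. Moving $c(x)$
through $B^{*k}$ gives
\begin{equation}
 c(x)\psi^k=\sum_{j=1}^{\min(s,k)}\binom kj\psi^{k-j}\wedge\Theta_j,
 \qquad\Theta_1=c(x)\psi.
 \label{eq:theta}
\end{equation}
Taking $k=2,\dots,s$ in turn shows that $\|\Theta_j\|\le C\sigma$ for
$j\ge2$. Each $\Theta_j$ has degree at most $p^2$, and the total degree in
\eqref{eq:theta} is at most $pN$. Hence
$\|\phi_{k-j}\wedge\Theta_j\|\le(pN)^{p^2/2}\|\phi_{k-j}\|\|\Theta_j\|$.
Dividing \eqref{eq:theta} by $\sqrt{k!}$ proves the lemma.
\end{proof}

\begin{lemma}[Exclusion of odd clusters]
\label{lem:odd}
There is $\kappa_0\in(0,1]$, depending only on $p$, with the following
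property. If $g$ has odd degree $s<p$, $\|g\|\le1$ and
$\eta(g)\le\tau\le1$, then
\[
 \|c(g)\psi\|\le C(\delta+\tau)^{\kappa_0}.
\]
\end{lemma}

\begin{proof}
Let $N\ge2$, and assume first that $N^{D+1}\delta\le1/2$, with $D$ as in
\eqref{eq:propagation}. Apply that estimate with $x=\psi$ and
$\sigma=\delta$. As long as $\|\phi_i\|^2\le2$ for $i<k$, it gives
\[
 \|\phi_k\|^2=k^{-1/2}\langle\phi_{k-1},B\phi_k\rangle
 \le\|\phi_{k-1}\|^2+2N^D\delta.
\]
By induction, $\|\phi_k\|^2\le2$ for all $k\le N$.

Put $v_k=\phi_k\wedge c(g)\psi$. Write $X\approx X'$ when the difference
has norm at most $N^D(\delta+\tau)$. In degrees at most $pN$, the
operators $B$ and $c(g)$ and the vectors $v_k$ have norms bounded by a
fixed power of $N$. By \eqref{eq:leibniz}, Lemma~\ref{lem:propagation}
applies to $x=g$ with $\sigma=C\tau$. Thus
\[
 B\phi_k\approx\sqrt k\,\phi_{k-1},\qquad
 c(g)\phi_k\approx\sqrt k\,v_{k-1}\qquad(1\le k\le N).
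\]
The operators $B$ and $c(g)$ commute. For $1\le k<N$ we obtain
\[
 Bv_k\approx(k+1)^{-1/2}c(g)B\phi_{k+1}\approx c(g)\phi_k
 \approx\sqrt k\,v_{k-1},
\]
and hence
$\|v_k\|^2=k^{-1/2}\langle v_{k-1},Bv_k\rangle\approx\|v_{k-1}\|^2$.
Adding these relations gives
\[
 N\|c(g)\psi\|^2=N\|v_0\|^2\approx N\|v_{N-1}\|^2\approx\|c(g)\phi_N\|^2.
\]
Because $s$ is odd, \eqref{eq:normal} and \eqref{eq:crude} bound the last
quantity by $2(1+N^D\tau^2)$. Therefore
\begin{equation}
 \|c(g)\psi\|^2\le\frac2N+N^D(\delta+\tau).
 \label{eq:pauli}
\end{equation}
The left side never exceeds $2^p$. After another increase of $D$,
\eqref{eq:pauli} thus also holds when the initial assumption on $\delta$
fails. If $\delta+\tau$ is small and positive, choose
$N=\lfloor(\delta+\tau)^{-1/(D+1)}\rfloor$. If it is zero, let
$N\to\infty$. In the remaining case the assertion is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
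\emph{Small purity implies the ladder relations.}
Put $E=[B,B^*]-1$. By \eqref{eq:normal} and \eqref{eq:crude}, the norm of
$E$ in any fixed degree is at most $C\eta(\psi)^2\le C\sqrt\cP$. Moreover,
\[
 B\psi^N-N\psi^{N-1}=\sum_{j=0}^{N-1}\psi^j\wedge E\psi^{N-1-j}.
\]
This proves $\delta^2\le C\cP$ and the implications
$4\Rightarrow3\Rightarrow2\Rightarrow1$. It remains to prove the upper
bound in \eqref{eq:two-sided}, which gives $1\Rightarrow4$. Since
$\cP\le4^p$, we may assume $\delta\le1$. The argument applies equally to
any positive upper bound for the defect, so we may also assume
$\delta>0$.

\emph{Extraction of products.}
Let $u\in\Lambda^sH$ be a unit vector and let $0<\tau\le1$. Start from
$g=u$. While $\eta(g)>\tau$, choose a product $w=u'\wedge u''$ of unit
vectors of positive degrees with $|\langle w,g\rangle|>\tau$, and subtract
from $g$ its projection onto $w$. We have $\tau\le\|w\|\le2^{s/2}$. Each
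step lowers $\|g\|^2$ by at least $2^{-s}\tau^2$, and the coefficient of
$w$ has modulus at most $1/\tau$. The procedure ends with
\begin{equation}
 u=g+\sum_it_i\,u_i'\wedge u_i'',\qquad
 \|g\|\le1,\qquad\eta(g)\le\tau,\qquad\sum_i|t_i|\le2^s\tau^{-3}.
 \label{eq:extraction}
\end{equation}

\emph{Odd density matrices.}
Let $s<p$ be odd. Each product in \eqref{eq:extraction} has a factor of
odd degree less than $s$, and we contract $\psi$ with that factor first.
Lemma~\ref{lem:odd} then gives
\[
 \eta_s(\psi)\le C(\delta+\tau)^{\kappa_0}
  +C\tau^{-3}\max_{r<s,\ r\text{ odd}}\eta_r(\psi).
\]
For $s=1$ the last term is absent, and
$\eta_1(\psi)\le C\delta^{\kappa_0}$. If the maximum is at most
$C\delta^\kappa$ with $\kappa\le1$, the choice $\tau=\delta^{\kappa/4}$
gives $\eta_s(\psi)\le C\delta^{\kappa\kappa_0/4}$. By induction there is
$\kappa_p\in(0,1]$ such that, for every odd $s<p$,
\[
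 \Tr\gamma_s(\psi)^2\le\binom ps\eta_s(\psi)^2\le C\delta^{\kappa_p}.
\]

\emph{Even density matrices.}
The expectation of \eqref{eq:normal} in $\psi$, with $x=\psi$, is
\[
 \sum_{s=1}^{p-1}(-1)^s\Tr\gamma_s(\psi)^2
 =\langle\psi,B\psi^2-2\psi\rangle\le\delta.
\]
The even terms therefore add up to at most $\delta+C\delta^{\kappa_p}$.
\end{proof}

\section{The optimal range of bosonic behaviour}
\label{sec:range}

\subsection{The commutator estimate}

Estimate \eqref{eq:visconti} alone would give the exponent $(p-1)/2$. The
improvement concerns the term $s=p-1$ of \eqref{eq:normal}, and uses the
fact that $p-1$ is odd.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Fix a unit $\Psi\in\Lambda^mH$, write $\langle X\rangle$ for expectations
in $\Psi$, and put $\varpi=\sqrt\cP$. By \eqref{eq:rdm} and
\eqref{eq:visconti},
\[
 0\le\langle\widehat\gamma_s(\psi)\rangle\le C\varpi\,m^{s/2}
 \qquad(0<s<p).
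\]
This suffices for $s\le p-2$. For $x\in\Lambda^pH$ put
\[
 Q(x)=\langle\widehat\gamma_{p-1}(x)\rangle=\sum_i\|c(a_ix)\Psi\|^2.
\]
Then $Q^{1/2}$ is a seminorm, and we must show that
$Q(\psi)\le C\varpi\,m^{p/2-1}$.

\emph{Splitting the orbitals.}
Put $\theta=\varpi/m$, and let $\Pi$ be the spectral projection of
$\gamma_1(\psi)$ on $[0,\theta]$. Let $\Pi_s$ be the induced projection on
$\Lambda^sH$, and write $\psi=\varphi+\varphi'$ with $\varphi=\Pi_p\psi$.
From \eqref{eq:rdm},
\[
 \gamma_s(\varphi)\le\Pi_s\gamma_s(\psi)\Pi_s,\qquad
 \gamma_s(\varphi')\le2\gamma_s(\psi)+2\gamma_s(\varphi).
\]
Hence, for $0<s<p$,
\begin{equation}
 \|\gamma_1(\varphi)\|_{\op}\le\theta,\qquad
 \|\gamma_s(\varphi)\|_{\HS}\le\varpi,\qquad
 \|\gamma_s(\varphi')\|_{\HS}\le4\varpi.
 \label{eq:split}
\end{equation}
Also $\|\varphi'\|^2\le\Tr(1-\Pi)\gamma_1(\psi)\le\cP/\theta=m\varpi$.

\emph{The part with large occupation numbers.}
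Apply \eqref{eq:normal} to the odd vectors $a_i\varphi'$, and discard
$c(a_i\varphi')c^*(a_i\varphi')$ and the negative terms. Since
$\sum_i\gamma_s(a_ix)=(p-s)\gamma_s(x)$, summation over $i$ gives
\[
 Q(\varphi')\le p\|\varphi'\|^2
 +p\sum_{2\le s\le p-2,\ s\text{ even}}
   \langle\widehat\gamma_s(\varphi')\rangle
 \le C\varpi\,m^{p/2-1}.
\]
The last step uses $p\ge4$.

\emph{The part with small occupation numbers.}
Regard $\varphi$ as the antisymmetric array
$\varphi_{i_1\dots i_p}=\langle e_{i_1}\wedge\dots\wedge e_{i_p},\varphi\rangle$.
For $s$-tuples $\mathbf j,\mathbf l$, put
\[
 G_s(\mathbf j;\mathbf l)=\sum_{\mathbf t}
 \varphi_{\mathbf j\mathbf t}\overline{\varphi_{\mathbf l\mathbf t}}.
\]
As an operator on $H^{\otimes s}$, this is
$s!(p-s)!\,\gamma_s(\varphi)$, extended by zero. Let $k=p-1$. Then
\[
 k!^2\,\widehat\gamma_k(\varphi)
 =\sum_{\mathbf j,\mathbf l}G_k(\mathbf j;\mathbf l)\,
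   a^*_{j_1}\cdots a^*_{j_k}a_{l_k}\cdots a_{l_1}
 =\sum_ja_j^*T_j,
\]
where $T_j$ collects the terms with $j_1=j$. By Cauchy--Schwarz,
\begin{equation}
 Q(\varphi)^2\le m\sum_j\langle T_j^*T_j+T_jT_j^*\rangle.
 \label{eq:anticommutator}
\end{equation}

Put both products in normal order by Wick's theorem. The two terms without
contractions cancel, because $T_j$ has the odd degree $2k-1$. A term with
$r\ge1$ contractions is a normally ordered $(2k-1-r)$-body operator. After
summation over $j$, its coefficients are, up to a constant, the entries of
$F^*F$. Here $F$ is the array $G_k$, viewed as a matrix whose row index
consists of $j_1$ and the $r$ contracted indices. Since
$\|F^*F\|_{\HS}=\|FF^*\|_{\HS}$, estimate \eqref{eq:visconti} bounds the
contribution of this term to \eqref{eq:anticommutator} by
\begin{equation}
 C\,m^{p-(r+1)/2}\,\|FF^*\|_{\HS}.
 \label{eq:wick-term}
\end{equation}
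For $r\ge3$ we use $\|FF^*\|_{\HS}\le\|G_k\|_{\HS}^2\le C\cP$, and
\eqref{eq:wick-term} is at most $Cm^{p-2}\cP$. For $r=1,2$ we claim that
\begin{equation}
 \|FF^*\|_{\HS}\le C\theta\varpi=C\cP/m,
 \label{eq:gain}
\end{equation}
which gives the same bound. In these cases $r+1<p$, so
$\|G_{r+1}\|_{\HS}\le C\varpi$.

In $T_j^*T_j$, all the row indices belong to $\mathbf j$. Then $FF^*$ is a
partial trace of $G_k^2$. Since $\gamma_k(\varphi)$ and $\gamma_1(\varphi)$
have the same norm, $G_k^2\le C\theta G_k$. It follows that
$0\le FF^*\le C\theta G_{r+1}$, which gives \eqref{eq:gain}.

In $T_jT_j^*$, the contracted indices form an $r$-tuple $\mathbf n$ within
$\mathbf l$. Expanding the two copies of $G_k$ gives
\[
 FF^*(j,\mathbf n;j',\mathbf n')
 =\sum_{i,i'}G_2(i,j;i',j')\,
   \overline{G_{r+1}(i,\mathbf n;i',\mathbf n')}.
\]
Thus $\|FF^*\|_{\HS}\le\|R\|_{\op}\|G_{r+1}\|_{\HS}$, where $R$ is the
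array $G_2$ with rows $(j,j')$ and columns $(i,i')$. The bilinear form of
$R$, evaluated on matrices $X$ and $X'$, is, up to transposition,
$\langle\varphi,(X\otimes X'\otimes1)\varphi\rangle$ in $H^{\otimes p}$.
By \eqref{eq:split}, its modulus is at most
\[
 \|(X^*\otimes1\otimes1)\varphi\|\,\|(1\otimes X'\otimes1)\varphi\|
 \le C\theta\|X\|_{\HS}\|X'\|_{\HS}.
\]
Hence $\|R\|_{\op}\le C\theta$, and \eqref{eq:gain} holds in this case too.

We have shown that $Q(\varphi)^2\le Cm^{p-2}\cP$, which completes the proof
of \eqref{eq:range}. Optimality is proved in Example~\ref{ex:sharp}.
\end{proof}

\begin{corollary}[Normalization ratios]
\label{cor:ratio}
Let $p\ge4$ be even, let $N\ge1$, and suppose that
$\eps=C_p(pN)^{p/2-1}\sqrt\cP<1$. Then
\[
 \Bigl|\frac{\chi_{k+1}}{\chi_k}-1\Bigr|\le\eps\quad(0\le k\le N),
 \qquad\frac1N\sum_{k=1}^N\|r_k\|^2\le2\eps.
\]
\end{corollary}

\begin{proof}
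Let $\ell_k$ be the squared norm of $B^*$ on $\Lambda^{pk}H$. Then
$\ell_0=1$, and $BB^*=B^*B+1+E$ gives $\ell_k\le\ell_{k-1}+1+\eps$. Put
$\rho_k=\|B^*|k\rangle\|^2=(k+1)\chi_{k+1}/\chi_k$. The same identity and
\eqref{eq:law} give $\rho_k\ge\rho_{k-1}+\|r_k\|^2+1-\eps$, with
$\rho_0=1$. In particular, none of the powers involved vanishes. Both
assertions follow from
\[
 1+k(1-\eps)+\sum_{j=1}^k\|r_j\|^2\le\rho_k\le\ell_k\le1+k(1+\eps).
 \qedhere
\]
\end{proof}

\subsection{Examples}

For even $s$ and orthonormal vectors $e_{j,i}$, put
\[
 g_{s,n}=n^{-1/2}\sum_{j=1}^ne_{j,1}\wedge\dots\wedge e_{j,s}.
\]
Its total purity is $(2^s-2)/n$. Expanding the powers gives, for $N\le n$,
\begin{equation}
 c(g_{s,n})g_{s,n}^N=N\Bigl(1-\frac{N-1}n\Bigr)g_{s,n}^{N-1},\qquad
 \|g_{s,n}^N\|^2=N!\prod_{j<N}\Bigl(1-\frac jn\Bigr).
 \label{eq:blocks}
\end{equation}
Below, different factors and summands use mutually orthogonal orbitals.

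\begin{example}[The exponent is optimal]
\label{ex:sharp}
Let $p=2a\ge4$, let $w_n$ be a product of $a$ copies of $g_{2,n}$, and put
\[
 \psi=\sqrt{1-t}\,g_{p,n}+\sqrt t\,w_n,\qquad t=3(e/N)^{a-1},
\]
where $N$ is so large that $t\le1$. The total purity is at most
$2^p/n+4^pt^2$. The vector $t^{N/2}w_n^N$ is an orthogonal component of
$\psi^N$, so \eqref{eq:blocks} gives
\[
 \liminf_{n\to\infty}\chi_N\ge t^NN!^{\,a-1}\ge3^N.
\]
For large $n$ we thus have $\cP\le CN^{2-p}$, while
$\chi_{k+1}/\chi_k\ge2$ for some $k<N$. If \eqref{eq:range} held with a
smaller exponent, the proof of Corollary~\ref{cor:ratio} would make all
these ratios tend to one as $N\to\infty$.
\end{example}

\begin{example}[Two composites are not enough]
\label{ex:two}
Take $p=4$ and $\psi=g_{2,3}\wedge g_{2,4}$. By \eqref{eq:blocks},
$B\psi^2=\frac43\cdot\frac32\,\psi=2\psi$. Thus $\chi_2=1$ and $r_2=0$,
although $\psi$ is a product and $\cP\ge1$.
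\end{example}

\begin{example}[The normalization factors are not enough]
\label{ex:bessel}
Let $j_1,j_2,\dots$ be the positive zeros of the Bessel function $J_0$, and
put $\lambda_k=4/j_k^2$. The product formula for
$J_0$~\cite[Section~15.41]{Watson} reads
\[
 \prod_{k\ge1}(1+\lambda_kt)=\sum_{N\ge0}\frac{t^N}{N!^2}.
\]
Let $\omega=\sum_k\sqrt{\lambda_k}\,e_{2k-1}\wedge e_{2k}$. Then
$\|\omega^N\|^2$ is $N!^2$ times the coefficient of $t^N$ in this product,
so $\|\omega^N\|=1$ for every $N$. For even $p\ge4$, the composite
$\psi_n=\omega\wedge g_{p-2,n}$ therefore has exactly the same factors
$\chi_N$ as $g_{p,n}$. All of them tend to one. Yet $\gamma_2(\psi_n)$ has
an eigenvalue at least one, so $\psi_n$ fails the conditions of
Theorem~\ref{thm:criterion}.
\end{example}

\section{Yang's bound for occupation numbers near zero or one}
\label{sec:yang}

\begin{theorem}[Yang's bound for every order]
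\label{thm:yang}
For every $N$ there is $\eps_N>0$ with the following property. If
$\Psi\in\Lambda^NH$ is a unit vector and
\[
 \|\gamma_1(\Psi)-\gamma_1(\Psi)^2\|_{\op}\le\eps_N,
\]
then \eqref{eq:yang} holds for $0\le K\le N$. The constant in
\eqref{eq:yang} is optimal in this class.
\end{theorem}

The representation is used twice. It shows that a sequence of
counterexamples must approach pairing states. Applied to the rescaled
differences from the nearest pairing states, it then shows that the second
variation is strictly negative.

\begin{proof}
Put $Y=\binom{a+b}a$. For optimality, normalize $g_{2,n}^{a+b}$ and
multiply it by $N-2a-2b$ further orbitals. The occupation numbers are zero,
one or $(a+b)/n$. By \eqref{eq:eta} and \eqref{eq:blocks}, the largest
eigenvalue of $\gamma_K$ is at least $Y-o(1)$.

If $a=0$ or $b=0$, the bound follows from $\gamma_1\le1$. Assume $a,b\ge1$.
Multiplying $\Psi$ by a new orbital preserves the hypothesis, and that
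orbital can be added to either test vector in \eqref{eq:eta}. We may thus
take $K=2a+1$ and $N-K=2b+1$. If no threshold works, there are unit vectors
$\Psi_n,\alpha_n,\beta_n$ of degrees $N,2a+1,2b+1$ such that
\begin{equation}
 \|\gamma_1(\Psi_n)-\gamma_1(\Psi_n)^2\|_{\op}\to0,\qquad
 \|\alpha_n\wedge\beta_n\|^2
 \ge|\langle\Psi_n,\alpha_n\wedge\beta_n\rangle|^2>Y.
 \label{eq:counter}
\end{equation}
Denote their classes by $\Psi,\alpha,\beta$.

\emph{Identification of the limit.}
At most $2N$ eigenvalues of $\gamma_1(\Psi_n)$ exceed $1/2$. Their number is
a constant $r$ along the ultrafilter, and their eigenvectors define
orthonormal $h_1,\dots,h_r\in\cH_1$. We have $\|c(h_i)\Psi\|=1$, and
$c(g)\Psi=0$ for every $g\in\cH_1$ orthogonal to all the $h_i$. Take the
$h_i$ among the generators. Then $\Psi=h_1\cdots h_r\Phi$ for a unit
$\Phi\in\cF_{N-r}$.

The monomials of $\alpha$ with no other generator of weight one add up to
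$\sum_Ih_I\alpha_I$, where $I\subset\{1,\dots,r\}$ and
$\alpha_I\in\cF_{2a+1-|I|}$. Define $\beta_I$ in the same way.
Lemma~\ref{lem:product} gives
\[
 \sqrt Y\le|\langle\Psi,\alpha\beta\rangle|
 \le\sum_I|\langle\Phi,\alpha_I\beta_{I^c}\rangle|
 \le\sqrt Y\sum_I\|\alpha_I\|\|\beta_{I^c}\|\le\sqrt Y.
\]
Equality holds throughout. Hence $\alpha=\sum h_I\alpha_I$,
$\beta=\sum h_I\beta_I$ and $\|\alpha_I\|=\|\beta_{I^c}\|$. Each nonzero
pair $\alpha_I,\beta_{I^c}$ is an equality case of the lemma, and its
product is a multiple of $\Phi$. Thus $|I|=|I^c|=1$, and one vector
$z\in\cG_2$ serves for all such $I$. With $\zz_k=z^k/\sqrt{k!}$, we obtain
\begin{equation}
 \alpha=e\,\zz_a,\qquad\beta=f\,\zz_b
 \label{eq:limit-pair}
\end{equation}
for unit vectors $e,f\in\cH_1$. They are orthogonal, since
$Y\le\|\alpha\beta\|^2=Y\|ef\|^2$.

\emph{The nearest pairing states.}
Let $\mathcal M_n$ be the compact set of pairs
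\[
 (t\,e'\wedge\omega^a,\ t'f'\wedge\omega^b),\qquad|t|,|t'|\le2,
\]
where $e',f'\in H_n$ are orthonormal and $\omega$ is a unit two-form on
their orthogonal complement. Since $c(e)z=c(f)z=0$, the distance from
$(\alpha_n,\beta_n)$ to $\mathcal M_n$ tends to zero. Choose a nearest
point $(\alpha_n^0,\beta_n^0)$, with parameters $e_n,f_n,\omega_n$ and
$t_n,t_n'\ge0$. In normal form,
\[
 \omega_n=\sum_j\sqrt{\lambda_j}\,\pi_j,\qquad\sum_j\lambda_j=1,
\]
where the $\pi_j$ are products of disjoint pairs of orthonormal orbitals.
Write $\sigma_k$ for the elementary symmetric polynomials, and
$\lambda\setminus S$ for the list with the entries in $S$ removed.

We check that $\max_j\lambda_j\to0$. In the normalized state $\omega_n^a$,
an orbital of $\pi_j$ has occupation
$\lambda_j\sigma_{a-1}(\lambda\setminus j)/\sigma_a(\lambda)$. This is at
least $\lambda_j$, because
$\sigma_a(\lambda\setminus j)\le(1-\lambda_j)\sigma_{a-1}(\lambda\setminus j)$.
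On the other hand, $[\alpha_n^0]=\alpha$, and
$\|c(g)\alpha\|=|\langle g,e\rangle|$ for $g\in\cH_1$. Thus $[e_n]$ is a
multiple of $e$, and the occupation of any orbital orthogonal to $e_n$
tends to zero.

It follows that $[\omega_n]$ is primitive, $t_n\to a!^{-1/2}$ and
$t_n'\to b!^{-1/2}$. The constraints on $t,t'$ are therefore inactive. From
now on $e,f,z$ denote $[e_n],[f_n],[\omega_n]$, and \eqref{eq:limit-pair}
remains valid. Put
\[
 u_n=\alpha_n-\alpha_n^0,\quad v_n=\beta_n-\beta_n^0,\quad
 d_n^2=\|u_n\|^2+\|v_n\|^2,\quad\tau_n=\sum_j\lambda_j^2>0.
\]
Both $d_n$ and $\tau_n$ tend to zero, and
$\tau_n^2+\sum_j\lambda_j^3=o(\tau_n)$. The pair $(u_n,v_n)$ is orthogonal,
for the real inner product, to every tangent vector of $\mathcal M_n$ at the
chosen point. In particular $u_n\perp\alpha_n^0$ and $v_n\perp\beta_n^0$.

\emph{Terms of order zero and one.}
The number $\|\omega_n^k\|^2/k!=k!\,\sigma_k(\lambda)$ is the probability
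that $k$ independent samples from $\lambda$ are distinct. By the Bonferroni
inequalities it equals $1-\binom k2\tau_n+o(\tau_n)$. Hence
\begin{equation}
 \|\alpha_n^0\wedge\beta_n^0\|^2
 =Y(1-d_n^2-ab\,\tau_n)+o(d_n^2+\tau_n).
 \label{eq:order-zero}
\end{equation}
Next, with $\lambda_S=\prod_{j\in S}\lambda_j$ and
$\pi_S=\bigwedge_{j\in S}\pi_j$,
\[
 c(\omega_n^b)\omega_n^{a+b}
 =(a+b)!\sum_{|S|=a}b!\,\sigma_b(\lambda\setminus S)\sqrt{\lambda_S}\,\pi_S.
\]
The factor $b!\,\sigma_b(\lambda\setminus S)$ is the probability that $b$
samples are distinct and avoid $S$. It differs from one by at most
$C(\tau_n+\sum_{j\in S}\lambda_j)$. The displayed vector is thus a multiple
of $\omega_n^a$, up to an error of squared norm at most
$C(\tau_n^2+\sum_j\lambda_j^3)=o(\tau_n)$. Since $u_n\perp\alpha_n^0$, this
gives
\[
 \langle\alpha_n^0\wedge\beta_n^0,\,u_n\wedge\beta_n^0\rangle
 =o(\sqrt{\tau_n}\,d_n).
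\]
The same estimate holds for $\alpha_n^0\wedge v_n$. Together with
\eqref{eq:order-zero}, these estimates yield
\begin{equation}
 \|\alpha_n\wedge\beta_n\|^2
 =Y(1-d_n^2-ab\,\tau_n)+q_n+o(d_n^2+\tau_n),
 \label{eq:expansion}
\end{equation}
where
\[
 q_n=\|u_n\wedge\beta_n^0+\alpha_n^0\wedge v_n\|^2
 +2\operatorname{Re}\langle\alpha_n^0\wedge\beta_n^0,\,u_n\wedge v_n\rangle.
\]
If $d_n=0$ along the ultrafilter, this already contradicts
\eqref{eq:counter}.

\emph{The second variation.}
Otherwise put $u=[u_n/d_n]$ and $v=[v_n/d_n]$, so that
$\|u\|^2+\|v\|^2=1$. Choose generators that include $e,f,z$, and call an
element \emph{free} if its monomials contain none of these three. The pair
$(u,v)$ is orthogonal, for the real inner product, to
\begin{equation}
 \begin{gathered}
 (\zeta e\zz_a,0),\qquad(0,\zeta f\zz_b),\qquad
 (\sqrt a\,e\zz_{a-1}w,\ \sqrt b\,f\zz_{b-1}w),\\
 (g\zz_a,0),\qquad(0,g\zz_b),\qquad(\zeta f\zz_a,\ -\bar\zeta e\zz_b),
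 \end{gathered}
 \label{eq:tangents}
\end{equation}
for $\zeta\in\mathbb C$, free $w\in\cH_2$ and free $g\in\cH_1$. Indeed,
these are limits of tangent vectors. The first row comes from varying
$t,t'$ and $\omega$. The second comes from the unitary rotations in the
planes of $(e,g)$, $(f,g)$ and $(e,f)$, whose generators annihilate $z$.

Expand with respect to $e$ and $f$:
\[
 u=e\,u'+f\,u''+ef\,u'''+\tilde u,\qquad
 v=f\,v'+e\,v''+ef\,v'''+\tilde v.
\]
Only monomials in $e,f,z$ contribute to $\langle\alpha\beta,uv\rangle$. By
\eqref{eq:tangents}, the coefficients of $e\zz_a$ in $u$ and of $f\zz_b$ in
$v$ vanish. The coefficients $\zeta_1$ of $f\zz_a$ in $u$ and $\zeta_2$ of
$e\zz_b$ in $v$ satisfy $\zeta_2=\bar\zeta_1$. Thus
$\langle\alpha\beta,uv\rangle=-Y|\zeta_1|^2\le0$, and
\begin{equation}
 \lim\frac{q_n}{d_n^2}\le\|u\beta+\alpha v\|^2
 =\|u'\zz_b+\zz_av'\|^2+\|\tilde u\zz_b\|^2+\|\zz_a\tilde v\|^2.
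 \label{eq:hessian}
\end{equation}

Write $u'=\sum_{j\ge1}\zz_{a-j}x_j$ and $v'=\sum_{j\ge1}\zz_{b-j}y_j$ with
free coefficients, absent terms being zero. The first norm in
\eqref{eq:hessian} is
\[
 \sum_{j\ge1}\Bigl\|\binom{a+b-j}b^{1/2}x_j
                 +\binom{a+b-j}a^{1/2}y_j\Bigr\|^2.
\]
For $j=1$ the vector inside is a multiple of $\sqrt a\,x_1+\sqrt b\,y_1$,
which is zero by \eqref{eq:tangents}. For $j\ge2$, the two binomial
coefficients add up to at most $Y-2\binom{a+b-2}{a-1}\le Y-1$. By
Cauchy--Schwarz, the sum is at most $(Y-1)(\|u'\|^2+\|v'\|^2)$.

Finally, \eqref{eq:tangents} shows that the coefficient of $\zz_a$ in
$\tilde u$ vanishes. Therefore
\[
 \|\tilde u\zz_b\|^2\le\binom{a+b-1}b\|\tilde u\|^2\le(Y-1)\|\tilde u\|^2,
\]
and likewise for $\tilde v$. The limit in \eqref{eq:hessian} is thus at most
$Y-1$. Now \eqref{eq:expansion} gives
\[
 \|\alpha_n\wedge\beta_n\|^2\le Y-d_n^2-abY\tau_n+o(d_n^2+\tau_n)<Y
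\]
along the ultrafilter, which contradicts \eqref{eq:counter}.
\end{proof}

\section{Further questions}
\label{sec:questions}

\paragraph{How many composites must be tested?}
Theorem~\ref{thm:criterion} uses the ladder relations up to level $p$, and
Example~\ref{ex:two} shows that level two is insufficient. We do not know
whether some level independent of $p$ suffices.

\paragraph{The exponent in the criterion.}
For $p=2$ one has $\cP=2(1-\chi_2)\le\delta$. Our proof gives an exponent
$\kappa_p$ that decreases with $p$, and its optimal value for $p\ge4$ is
not determined here.

\paragraph{Yang's conjecture for general occupation numbers.}
The hypothesis of Theorem~\ref{thm:yang} enters only in the derivation of
\eqref{eq:limit-pair}. Without it, the limit can be an arbitrary polynomial
in the generators of weight one. Lemma~\ref{lem:product} does not apply to
such polynomials, and the representation gives no further information about
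them. Both \eqref{eq:yang} in full and its refinement for a prescribed
number of orbitals are left open.

\end{document}
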